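\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[A short proof of the Kolesnikov-Livshyts inequality]{A short proof of the Kolesnikov-Livshyts inequality and of its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40}

\begin{abstract}
Kolesnikov and Livshyts showed that a symmetric convex body $K\subset\R^n$ and a semi-norm $\|\cdot\|$ always satisfy
$$\int_{\partial K}\frac{\|n_x\|^2}{\langle x,n_x\rangle}\leq\frac{1}{|K|}\left(\int_{\partial K}\|n_x\|\right)^2,$$
and they found the cases of equality. We observe that this is the triangle inequality applied to the identity $|K|u=\int_{\partial K}\langle x,u\rangle n_x$, and we read off the equality cases from the same line. No form of the Brunn-Minkowski inequality is used. The method also gives their estimate involving the Poincar\'e constant, with the factor $2$ lowered to the optimal $\pi/2$.
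\end{abstract}
\maketitle

\section{Introduction}

The Brunn-Minkowski inequality says that volume is log-concave along Minkowski combinations of convex bodies. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} asked whether, for symmetric bodies, the arithmetic mean of the support functions may be replaced here by the geometric mean. The local form of this Log-Brunn-Minkowski conjecture reads
\begin{equation}\label{local}
n(n-1)V_2(K,M)+\int_{\partial K}\frac{h_M^2(n_x)}{\langle x,n_x\rangle}\leq\frac{1}{|K|}\left(\int_{\partial K}h_M(n_x)\right)^2.
\end{equation}
Here $K$ is a symmetric convex body in $\R^n$ with outer unit normal $n_x$, the set $M$ is symmetric, compact and convex, and $n(n-1)V_2(K,M)$ is the second derivative of $|K+tM|$ at $t=0^+$.

The local form originates in the work of Colesanti, Livshyts, Marsiglietti \cite{CLM} and of Kolesnikov, Milman \cite{KM}. Its equivalence with the conjecture is due to Chen, Huang, Li, Liu \cite{CHLL} and to Putterman \cite{Put}. Van Handel \cite{vH} proved (\ref{local}) when $K$ is a zonoid. A proof of the full conjecture was recently presented in an OpenAI preprint \cite{OAI}; see also Liu, Sun, Xiong \cite{LSX} for centered bodies.

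Discarding the non-negative first term of (\ref{local}) leaves an inequality for the semi-norm $h_M$. Kolesnikov and Livshyts established it directly, as the main result of \cite{KL}. The purpose of this note is to give a simpler proof.

\begin{theorem}[Kolesnikov, Livshyts]\label{thm-main}
Let $K$ be a symmetric convex body in $\R^n$, and let $\|\cdot\|$ be a semi-norm on $\R^n$. Then
\begin{equation}\label{main}
\int_{\partial K}\frac{\|n_x\|^2}{\langle x,n_x\rangle}\leq\frac{1}{|K|}\left(\int_{\partial K}\|n_x\|\right)^2.
\end{equation}
If the semi-norm is not identically zero, equality holds exactly when
$$\|\cdot\|=c|\langle\cdot,v\rangle|\qquad\text{and}\qquad K=C+[-v,v]$$
for a number $c>0$, a vector $v\neq0$ and a symmetric convex set $C$ of dimension $n-1$.
\end{theorem}

\begin{remark}
The statement in \cite{KL} leaves the factor $c$ and the zero semi-norm implicit. The factor is needed, because both sides of (\ref{main}) are $2$-homogeneous in the semi-norm.
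\end{remark}

The simplest earlier proof known to us is the original one, and we keep its final step, which is to integrate the pointwise estimate
\begin{equation}\label{pointwise}
|K|\,\|u\|\leq h_K(u)\int_{\partial K}\|n_x\|,\qquad u\in\R^n.
\end{equation}
The work lies in (\ref{pointwise}) and its equality cases. In \cite{KL}, the semi-norm is written as a supremum of linear functionals, the volume is bounded through the central section by Brunn's theorem, this section is compared with a projection, and Cauchy's formula is applied. Equality is then traced through each of these steps; this requires the equality case of Brunn's theorem and a part of Minkowski's theorem on surface area measures. Estimate (\ref{pointwise}) is also the symmetric case of a bound on the relative inradius which follows from Diskant's inequality, a refinement of Minkowski's first inequality; see Xiao \cite{Xiao} and Saroglou, Soprunov, Zvavitch \cite[Section 6]{SSZ}.

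We obtain (\ref{pointwise}) in one line from a classical identity, the divergence theorem for a linear function. Sections, projections, duality and mixed volumes do not enter. Equality in that line says that the normals of $K$ lie in the kernel of the semi-norm, except on two opposite faces, and this makes $K$ a cylinder.

As in \cite{KL}, the case of a segment in (\ref{local}) comes together with the theorem.

\begin{cor}[Kolesnikov, Livshyts]\label{cor-int}
Let $v\neq0$ and $M=[-v,v]$. Then every symmetric convex body $K$ satisfies (\ref{local}). Equality holds exactly when $K=C+tM$ for some $t>0$ and some symmetric convex set $C$ of dimension $n-1$.
\end{cor}

Let $r(K)$ be the inradius of $K$. Let $C_{poin}(K)$ be the least constant for which
$${\rm Var}\,g(X)\leq C^2_{poin}(K)\,\E|\nabla g(X)|^2$$
holds for all Lipschitz functions $g$, where $X$ is uniform on $K$. (By mollification, $C^1$ functions give the same constant.) Using the Neumann problem and Reilly's formula, Kolesnikov and Livshyts proved the next estimate with $2$ in place of $\pi/2$. Our argument needs neither tool.

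\begin{theorem}\label{thm-poin}
Let $K$ and $\|\cdot\|$ be as in Theorem \ref{thm-main}. For every $T\in GL_n$,
$$\int_{\partial K}\frac{\|n_x\|^2}{\langle x,n_x\rangle}\leq\frac{\pi}{2}\cdot\frac{C_{poin}(TK)}{r(TK)}\cdot\frac{1}{|K|}\left(\int_{\partial K}\|n_x\|\right)^2.$$
The factor $\pi/2$ cannot be lowered in any dimension.
\end{theorem}

Section 2 fixes the notation. Section 3 contains the whole proof of Theorem \ref{thm-main}, followed by that of Corollary \ref{cor-int}. Theorem \ref{thm-poin} is proved in Section 4.

\section{Preliminaries}

Convex bodies are compact and have non-empty interior, and ``symmetric'' means that $K=-K$. We write $|K|$ for the volume and $h_K(u)=\max_{x\in K}\langle x,u\rangle$ for the support function. Integrals over $\partial K$, and the words ``almost every'' on $\partial K$, refer to the $(n-1)$-dimensional Hausdorff measure.

A unit vector $\theta$ is an outer normal of $K$ at $x\in\partial K$ if $\langle x,\theta\rangle=h_K(\theta)$. This relation is preserved under limits in $(x,\theta)$. The boundary of a convex body is locally a Lipschitz graph. Hence its non-empty relatively open subsets have positive measure, and at almost every $x\in\partial K$ there is a unique outer normal $n_x$.

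The only result we use for Theorem \ref{thm-main} is the divergence theorem on a Lipschitz domain (see \cite[Section 4.3]{EG}): for every Lipschitz function $g:\R^n\to\R$,
\begin{equation}\label{div}
\int_K\nabla g=\int_{\partial K}g(x)\,n_x.
\end{equation}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-int}.}

From now on, $P=\int_{\partial K}\|n_x\|$.

\medskip

\textbf{Proof of Theorem \ref{thm-main}.} \emph{The inequality.} Apply (\ref{div}) to $g(x)=\langle x,u\rangle$. The triangle inequality and the symmetry of $K$ give
\begin{equation}\label{key}
|K|\,\|u\|=\left\|\int_{\partial K}\langle x,u\rangle\,n_x\right\|\leq\int_{\partial K}|\langle x,u\rangle|\,\|n_x\|\leq h_K(u)P.
\end{equation}
Take $u=n_y$, so that $h_K(u)=\langle y,n_y\rangle>0$. Multiplying by $\|n_y\|/\langle y,n_y\rangle$ and integrating over $y\in\partial K$, we get (\ref{main}).

\medskip

\emph{The equality cases.} Suppose that a non-zero semi-norm gives equality in (\ref{main}). Then $P>0$ by (\ref{key}), so equality holds throughout (\ref{key}) for some $u=n_y$ with $\|u\|>0$. Consider the subspace and the slab
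$$N=\{\theta:\,\|\theta\|=0\},\qquad S=\{x:\,|\langle x,u\rangle|\leq h_K(u)\}.$$
Equality in the last step of (\ref{key}) means that $n_x\in N$ for almost every $x\in\partial K\cap{\rm int}\,S$. Passing to limits, we see that $K$ has an outer normal in $N$ at every point of $\partial K\cap{\rm int}\,S$. It follows that
\begin{equation}\label{cyl}
K=(K+N^{\perp})\cap S.
\end{equation}
Indeed, the right hand side contains $K$. If it also contained a point $z\notin K$, then $tz\in\partial K\cap{\rm int}\,S$ for some $t\in(0,1)$. An outer normal $\theta\in N$ at $tz$ would satisfy $\langle z,\theta\rangle=h_K(\theta)/t>h_K(\theta)$, which is impossible for $z\in K+N^{\perp}$.

By (\ref{cyl}), the bounded set $K$ contains the subspace $N^{\perp}\cap u^{\perp}$, so this subspace is $\{0\}$. As $N\neq\R^n$, we conclude that $N^{\perp}$ is a line, spanned by a vector $v$ with $\langle v,u\rangle=h_K(u)$. The semi-norm has kernel $v^{\perp}$, so it equals $c|\langle\cdot,v\rangle|$ with $c>0$. Finally, for $w\in u^{\perp}$, (\ref{cyl}) shows that $w+sv\in K$ if and only if $w\in K$ and $|s|\leq1$. Thus $K=(K\cap u^{\perp})+[-v,v]$.

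Conversely, let $K=C+[-v,v]$ and $\|\cdot\|=c|\langle\cdot,v\rangle|$. Choose the unit vector $u$ orthogonal to $C$ with $\langle u,v\rangle>0$. On the lateral boundary $\|n_x\|=0$, while on the two bases $\|n_x\|=c\langle u,v\rangle=c\langle x,n_x\rangle$. Since $|K|=2\langle u,v\rangle|C|_{n-1}$, both sides of (\ref{main}) equal $c^2|K|$. $\square$

\medskip

\textbf{Proof of Corollary \ref{cor-int}.} Adding $tM$ to $K$ lengthens each chord parallel to $v$ by $2t|v|$. So $|K+tM|$ is affine in $t\geq0$, and $V_2(K,M)=0$. Therefore (\ref{local}) coincides with (\ref{main}) for the semi-norm $h_M=|\langle\cdot,v\rangle|$, and Theorem \ref{thm-main} applies. $\square$

\section{Proof of Theorem \ref{thm-poin}.}

We use (\ref{div}) once more, with a truncated linear function. Fix $u$ with $\|u\|>0$. Let $X$ be uniform on $K$, and let $F$ be the distribution function of $\langle X,u\rangle$. For $a<b$, let $\varphi$ be equal to $-1$ on $(-\infty,a]$, equal to $1$ on $[b,\infty)$, and affine on $[a,b]$. For $g(x)=\varphi(\langle x,u\rangle)$, formula (\ref{div}) and the triangle inequality give
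$$2|K|\,\frac{F(b)-F(a)}{b-a}\,\|u\|=\left\|\int_{\partial K}g(x)\,n_x\right\|\leq P.$$
Hence $F$ is Lipschitz with constant $L=P/(2|K|\,\|u\|)$.

Next we use the standard fact that $U=F(\langle X,u\rangle)$ is uniform on $[0,1]$. Put $w=(T^*)^{-1}u$. The vector $TX$ is uniform on $TK$, and $\langle TX,w\rangle=\langle X,u\rangle$. The Poincar\'e inequality on $TK$, applied to $y\mapsto\cos(\pi F(\langle y,w\rangle))$, yields
$$\frac12={\rm Var}(\cos\pi U)\leq\big(\pi L|w|\,C_{poin}(TK)\big)^2\,\E\sin^2\pi U=\frac12\big(\pi L|w|\,C_{poin}(TK)\big)^2.$$
By symmetry, $TK$ contains the ball of radius $r(TK)$ centered at the origin, so $r(TK)|w|\leq h_{TK}(w)=h_K(u)$. Substituting this bound and the value of $L$, we obtain
$$|K|\,\|u\|\leq\frac{\pi}{2}\cdot\frac{C_{poin}(TK)}{r(TK)}\,h_K(u)P.$$
This holds trivially when $\|u\|=0$ as well. Integrating it as we integrated (\ref{key}) proves the inequality.

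For the optimality, take $K=[-1,1]^n$, $T=Id$ and $\|x\|=|x_1|$. Then $r(K)=1$, and $C_{poin}(K)=2/\pi$, because the first non-zero Neumann eigenvalue of this cube is $\pi^2/4$. The inequality thus becomes (\ref{main}), which is an equality for this pair. $\square$

\end{document}
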